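\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Spectral triples of least dimension and the Hodge filtration for $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
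\maketitle

\begin{abstract}
Let $G_q$ be the $q$-deformation of a simply connected compact semisimple Lie group with degrees $d_1,\ldots,d_r$. For every real $K$-homology class of $C(G_q)$ we determine, up to a constant factor, the smallest eigenvalue counting function of a semifinite spectral triple in that class. A product of primitive classes of degrees $2d_i-1$ has least dimension $\sum d_i$, so the filtration by summability is the Hodge filtration of the complexified group. The lower bound applies to all ordinary spectral triples. For these it is optimal at each fixed scale, and it is attained in every class of $SU_q(n)$ for $n\le4$.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 58B32, 46L87, 19K33\\
{\bf Keywords.} Spectral triples, summability, quantum groups, $K$-homology.

\section{Introduction}

The theorem of Baaj and Julg \cite{BJ} puts a spectral triple in every $K$-homology class, but does not say how small its dimension can be. For quantum groups the answer is not the classical one. Chakraborty and Pal \cite{CP1} represented the generator of $K^1$ of the quantum $SU(2)$ by a torus equivariant triple of dimension 2. They proved that their equivariance condition forbids a lower value, and raised the possibility of doing better without it. In \cite{CP2} they treated the odd quantum spheres, again under equivariance. For a general $G_q$, the Dirac operator of Neshveyev and Tuset \cite{NT1,NT2} represents the fundamental class and has the classical dimension. Summability of arbitrary classes has been studied for finite complexes \cite{Go}, Cuntz-Krieger algebras \cite{GM} and crossed products \cite{DGL}.

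Here we treat all classes of all the quantum groups $G_q$, in arbitrary representations and without equivariance or regularity assumptions. The real $K$-homology of $C(G_q)$ is an exterior algebra on classes $e_1,\ldots,e_r$ of degrees $2d_i-1$. For $x=\sum_I x_Ie_I$, where $e_I=\prod_{i\in I}e_i$, put
\begin{equation}\label{weight}
d_I=\sum_{i\in I}d_i,\qquad w(x)=\max\{d_I:x_I\ne0\},\qquad \|x\|_t=\sum_I|x_I|\,t^{d_I}.
\end{equation}
We call $d_I$ the \emph{weight} of $e_I$. We prove that every spectral triple in the class $x$, ordinary or semifinite, has at least a constant times $\|x\|_t$ eigenvalues in $[-t,t]$ for large $t$ (theorem~\ref{lower}). We also construct a semifinite triple in that class with at most a constant times $\|x\|_t$ of them (theorem~\ref{upper}). \emph{Thus the least dimension in the class $x$ is exactly $w(x)$.}

For ordinary triples we show that the inequality cannot be improved at any fixed scale $t$ (theorem~\ref{scale}). In the last section we show that ordinary triples attain $w(x)$ in every integral class of $SU_q(n)$, $n\le 4$. Whether they attain it for all $G$ is not decided here.

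The construction is self-similar. In section~2 we embed $C(G_q)$ in an algebra that has a Frobenius endomorphism. Its transfer, studied in section~3, divides commutators by $s$, multiplies ranks by $s^{d_1+\cdots+d_r}$, and multiplies a suitable class of weight $d$ by $s^{d_1+\cdots+d_r-d}$. In section~4 a single homotopy between a class and its transfer is repeated at all dyadic scales. The lower bound comes from multiplying a given triple by the ones so obtained. The Frobenius and its transfer are modelled on toric geometry \cite{GK,Th}. The use of almost commuting unitaries goes back to \cite{Lo,CH}, see also \cite{QR}. Lemma~\ref{vw} is a form of the argument of Vafa and Witten \cite{VW,Mo}.

We now fix the notation. Let $G$ be a simply connected compact semisimple Lie group with maximal torus $T$, simple roots $\gamma_1,\ldots,\gamma_r$, fundamental weights $\omega_i$ and $\rho=\sum\omega_i$. Let $N$ be the number of positive roots, so that $\sum d_i=N+r$. Fix $0<q<1$, and normalize the invariant form so that $q_i=q^{(\gamma_i,\gamma_i)/2}\le q$. Write $\cla=C(G_q)$, and let $\cla_f$ be the span of the matrix coefficients $c_{\eta,\xi}=\langle\,\cdot\,\xi,\eta\rangle$. It is generated by the entries of the unitary corepresentations $U^{\omega_i}$. The letter $C$ denotes constants depending only on $G$, $q$ and the choices made in the proofs.

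A \emph{spectral triple} consists of a von Neumann algebra $\clm$ with a faithful normal semifinite trace $\tau$, a unital homomorphism $\cla\to\clm$, not necessarily injective, and a self-adjoint operator $D$ affiliated with $\clm$. The elements of $\cla_f$ must preserve the domain of $D$ and have bounded commutators with it, and
\[
n_D(t)=\tau(1_{[-t,t]}(D))
\]
must be finite for all $t$. An even triple has in addition a grading in $\clm$. The triple is \emph{ordinary} if $\clm=B(H)$ with its usual trace. It is \emph{normalized} if $\|[D,U^{\omega_i}]\|\le1$ for all $i$, which can be arranged by rescaling $D$. Its \emph{class} is its index map $[D]\in\operatorname{Hom}(K_*(\cla),\bbr)$.

Two standard facts will be used throughout. The first concerns deformation. The algebras $C(G_{q'})$, $q\le q'\le1$, form a continuous field whose evaluation maps are $KK$-equivalences. The same holds for the fields of tensor products of open quantum discs (\cite{Na}, \cite[section 6]{NT3}). The resulting isomorphism $K^*(\cla)\cong K_*(G)$ takes the product defined by the coproduct $\Delta$ to the Pontryagin product (\cite{Ya} for simple $G$, and in general by the K\"unneth formula). These groups are free abelian \cite{Ho}, and the Chern character gives
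\[
\operatorname{Hom}(K_*(\cla),\bbr)=H_*(G;\bbr)={\textstyle\bigwedge}(e_1,\ldots,e_r).
\]
We take the $e_i$ rational and primitive.

The second concerns products. Let $\cla$ act through $\Delta$ on the external product $D\times D'$ of two triples. For a corepresentation $U$ we have
\begin{equation}\label{prod}
\begin{gathered}
n_{D\times D'}\le2n_Dn_{D'},\qquad \|[D\times D',U]\|\le\|[D,U]\|+\|[D',U]\|,\\
[D\times D']=\pm[D][D'].
\end{gathered}
\end{equation}
The inequalities follow from $(D\times D')^2=D^2\otimes1+1\otimes D'^2$ and $(\mathrm{id}\otimes\Delta)U=U_{12}U_{13}$. For the last formula, a triple is a Kasparov module with coefficients in a $\sigma$-unital subalgebra of the $\tau$-compact operators $\clk_\tau$, and its index map is a Kasparov product followed by $\tau$ \cite{KNR}. The operator $D\times D'$ represents the external product \cite{BJ}, and $K_1(\clk_\tau)=0$. Real linear combinations of classes of one parity are realized by direct sums, changes of sign or grading, and rescalings of $\tau$.

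\begin{rmrk}\rm
A primitive cohomology class of degree $2d-1$ on the complex group $G_{\mathbb C}$ has Hodge type $(d,d)$ \cite[9.1]{De}. So $w(x)\le d$ exactly when $x$ annihilates the term $F^{d+1}H^*(G_{\mathbb C})$ of the Hodge filtration.
\end{rmrk}

\section{The Bott-Samelson algebra}

Let $S$ be the unilateral shift on $\ell^2(\bbn)$, $L$ the number operator and $p=1-SS^*$. For $0<q'<1$, the algebra $C(SU_{q'}(2))$ is generated inside $B(\ell^2(\bbn))\otimes C(\bbt)$ by the first column
\[
\alpha=S^*(1-q'^{\,2L})^{1/2},\qquad\beta=q'^{\,L}z
\]
of its fundamental unitary. For every such $q'$ it is the universal $C^*$-algebra $\mathcal S$ generated by $S$ and $\zeta=pz$, subject to $S^*S=1$ and $\zeta^*\zeta=\zeta\zeta^*=1-SS^*$.

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest Weyl group element, and put $\clc=\mathcal S^{\otimes N}\otimes C(T)$. We call the $S_j$, the $\zeta_j$ and the characters $\chi^{\omega_i}$ of $T$ the \emph{generators}. Let $\sigma_i$ and $\sigma_T$ be the restrictions to the subgroups $SU_{q_i}(2)$ and $T$. By Soibelman's classification of irreducible representations \cite{KS}, the map
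\[
\mu=(\sigma_{i_1}\otimes\cdots\otimes\sigma_{i_N}\otimes\sigma_T)\Delta^{(N)}:\cla\to\clc
\]
is injective, and we regard it as an inclusion. We have $\beta=\sum q'^{\,n}S^n\zeta S^{*n}$, and $\alpha$ has a similar exponentially convergent expansion. Hence for any bounded operator $W$ in a representation of $\clc$,
\begin{equation}\label{lip}
\|[W,a]\|\le C_a\max_g\big(\|[W,g]\|+\|[W,g^*]\|\big),\qquad a\in\cla_f,
\end{equation}
where $g$ runs over the generators.

The algebra $\clc$ is graded by $\Gamma=\bbz^N\oplus\bbz^N\oplus\widehat T$. The \emph{multidegree} $(a,b,\lambda)$ counts the $S_j$, the $\zeta_j$ and the character of $T$. Define the \emph{degree}, with values in $\bbz^N$, by
\[
\deg(a,b,\lambda)_j=b_j-a_j+\Big\langle\sum_{l>j}b_l\gamma_{i_l}-\lambda,\gamma_{i_j}^\vee\Big\rangle .
\]
It corresponds to an action of $T'=\bbt^N$ on $\clc$. By triangularity,
\begin{equation}\label{basis}
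\{\deg\zeta_j:j\in J\}\cup\{\deg S_j:j\notin J\}\ \text{ is a basis of }\bbz^N
\end{equation}
for every $J\subseteq\{1,\ldots,N\}$. Let $\gamma_j'=s_{i_1}\cdots s_{i_{j-1}}\gamma_{i_j}$; these are the positive roots.

\begin{lmma}\label{deg}
If $\xi,\eta$ have weights $\lambda,\lambda'$, then $c_{\eta,\xi}$ is a finite sum of elements whose multidegrees $(a,b,\lambda)$ satisfy $\deg(a,b,\lambda)=0$ and $\sum a_j\gamma_j'=w_0\lambda-\lambda'$.
\end{lmma}
\prf Expand the coproduct in a weight basis. A term has weights $\lambda'=\lambda_0,\ldots,\lambda_N=\lambda$, and its $j$-th factor has left and right weights $l=\langle\lambda_{j-1},\gamma_{i_j}^\vee\rangle$ and $k=\langle\lambda_j,\gamma_{i_j}^\vee\rangle$. These are $(1,1)$ for $\alpha$ and $(-1,1)$ for $\beta$. So $a_j=-(l+k)/2$, $b_j=(k-l)/2$, and
\[
\lambda_{j-1}=\lambda_j-b_j\gamma_{i_j}=s_{i_j}\lambda_j-a_j\gamma_{i_j}.
\]
Iterating the first expression and using $b_j-a_j=k$ gives the first claim. Iterating the second gives the other.\qed

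We also need Soibelman's formula \cite[sections 6.1, 6.2]{KS} for the coefficient $c_\lambda$ of $U^\lambda$ with $\xi$ of highest and $\eta$ of lowest weight. Up to a phase,
\begin{equation}\label{extremal}
c_\lambda=\beta_1^{m_1}\cdots\beta_N^{m_N}\chi^\lambda,\qquad m_j=\langle s_{i_{j+1}}\cdots s_{i_N}\lambda,\gamma_{i_j}^\vee\rangle.
\end{equation}
For $\lambda=\rho$ all the $m_j$ are positive.

Let $\clc^m$ be the quotient of $\clc$ by the ideal generated by the products of $m+1$ distinct $\zeta_j$. A representation of $\clc^m\rtimes T'$ is a \emph{graded representation} $H=\bigoplus_{\nu\in\bbz^N}H_\nu$ of $\clc^m$. By lemma~\ref{deg}, $\cla$ acts on $H_0$. This defines $\mu^*:K^*(\clc^m\rtimes T')\to K^*(\cla)$.

For $\mathsf t\in T$, let $\pi_{J,\mathsf t}$ be the representation of $\clc$ on $\ell^2(\bbn^J)$ that evaluates $C(T)$ at $\mathsf t$ and sends $(S_j,\zeta_j)$ to $(S_j,p_j)$ for $j\in J$ and to $(1,0)$ for $j\notin J$. Let $H^{J,\mathsf t}$ be the graded representation on $\ell^2(\bbn^J)\otimes\ell^2(\bbz^N)$ in which a generator $g$ acts as $\pi_{J,\mathsf t}(g)$ times the shift by $\deg g$. It carries the number operator $L=\sum_{j\in J}L_j$. A countable direct sum of such representations with $|J|\le m$ will be called \emph{elementary}, and \emph{finite} if the sum is finite. By (\ref{basis}), every irreducible representation of $\clc^m$ is a $T'$-translate of some $\pi_{J,\mathsf t}$. So the $H^{J,\mathsf t}$ with $|J|\le m$ and $\mathsf t$ in a dense set are jointly faithful on $\clc^m\rtimes T'$.

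Classically, $T'$ acts freely on $SU(2)^N\times T$, and the quotient $X$ is a closed oriented manifold. It is a principal $T$-bundle over the Bott-Samelson manifold. The points with $\beta_j\ne0$ exactly for $j\in J$ form a stratum $\mathbb D^J\times T$, where $\mathbb D$ is the open disc. Let $X^m$ be the union of the strata with $|J|\le m$. Multiplication gives a $T$-equivariant map $X\to G$, also denoted by $\mu$. It has degree $\pm1$, since it maps the open stratum homeomorphically onto the open Bruhat cell and the other strata into its complement.

Define the \emph{Frobenius} endomorphism of $\clc$ by
\[
\Fr(S_j)=S_j^2,\qquad\Fr(\zeta_j)=\zeta_j^2+S_j\zeta_j^2S_j^*,\qquad\Fr(\chi^\lambda)=\chi^{2\lambda}.
\]
It doubles degrees and passes to $\clc^m$. It acts on graded representations by $(\Fr^*H)_\nu=H_{2\nu}$. Let $\phi:X\to X$ be induced by squaring on $T$ and by
\[
(\alpha,\beta)\mapsto\Big(\sqrt{1-|\beta|}\,(\alpha/|\alpha|)^2,\ \sqrt{|\beta|}\,(\beta/|\beta|)^2\Big)
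\]
on each $SU(2)$.

\begin{lmma}\label{field}
Deformation to $q'=1$ gives a $KK$-equivalence between $\clc^m\rtimes T'$ and $C(X^m)$. In $K$-homology it takes $\mu^*$ to $\mu_*$, $\Fr^*$ to $\phi_*$, and shifts of the grading to tensoring with the line bundles associated with characters of $T'$.
\end{lmma}
\prf Form the field with $C(SU_{q'_{i_j}}(2))$ in the $j$-th place, $q\le q'\le1$. The ideal generated by $\beta$ is $C_0(\mathbb D_{q'})\otimes C(\bbt)$, with quotient $C(\bbt)$. By (\ref{basis}), the crossed product therefore has a finite composition series whose subquotients are the fields
\[
\bigotimes_{j\in J}C_0(\mathbb D_{q'_{i_j}})\otimes C(T)\otimes\clk(\ell^2(\bbz^N)),\qquad |J|\le m.
\]
Their evaluation maps are $KK$-equivalences, so the five lemma gives the first claim. At $q'=1$ the degree zero corner $C(X^m)$ is full. The maps $\mu$ form a morphism of fields (see the proof of continuity in \cite[section 1]{NT2}), and so do the shifts.

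It remains to check $\Fr$ in one factor at $q'=1$. We have $\Fr(\beta)=q'^{\,\lfloor L/2\rfloor}z^2$ and $\Fr(\alpha)=S^{*2}(1-q'^{\,2\lfloor L/2\rfloor})^{1/2}$. As $q'\to1$ these differ by $o(1)$ in norm from $|\beta|^{1/2}z^2$ and $S^{*2}(1-|\beta|)^{1/2}$. The latter are approximated near $q'=1$ by sections $f(|\beta|)\beta^2$ and $\alpha^2f(|\beta|)$ with $f$ continuous. Hence they are continuous sections, with values $\beta\circ\phi$ and $\alpha\circ\phi$ at $q'=1$.\qed

In the next lemma homology has rational coefficients. A class on $X^m$ has \emph{weight} $w$ if $\phi$ acts on it as $2^w$.

\begin{lmma}\label{weights}
The space $H_*(X^m)$ is the direct sum of its weight spaces, and $\mu_*$ preserves weights. Each $e_i$ is the image of a class of weight $d_i$ in $H_{2d_i-1}(X^{d_i-1})$.
\end{lmma}
\prf The group $H_n(X^k,X^{k-1})$ is a sum of copies of $H_{n-2k}(T)$, and $\phi$ acts on it as $2^k2^{n-2k}=2^{n-k}$. For fixed $n$ these numbers are distinct, which proves the first claim.

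The primitive classes in $H^{2d-1}(G;\bbr)$ are the Chern-Simons forms of the Maurer-Cartan form, for invariant polynomials $f$ of degree $d$. Let $\vartheta$ be the component of the Maurer-Cartan form along $T$; it is a connection on $G\to G/T$. Changing the connection alters a Chern-Simons form by a basic form and an exact form. So the primitive class is represented by a multiple of $f(\vartheta,d\vartheta,\ldots,d\vartheta)$ plus a form pulled back from $G/T$. It thus lies in Leray filtration $2d-2$, and its pullback to $X$ vanishes on $X^{d-2}$. In degree $n=2d-1$ only $k=d-1$ remains, so this pullback has weight $d$.

Since $\phi^*$ is multiplicative, $\mu^*$ preserves weights on all of $H^*(G)$. It is injective because $\deg\mu=\pm1$. Dually, $\mu_*:H_*(X)\to H_*(G)$ is onto and preserves weights. Finally $H_{2d-1}(X^{d-1})\to H_{2d-1}(X)$ is onto and commutes with $\phi_*$.\qed

\section{The transfer}

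Identify $\Gamma$ with $\bbz^{2N+r}$, the basis vector $\epsilon_g$ being the multidegree of the generator $g$. Let $B_s=\{0,\ldots,s-1\}^{2N+r}\subset\Gamma$. For a graded representation $H$ put $\Phi_sH=\ell^2(B_s)\otimes H$, with $\delta_k\otimes H_\nu$ in degree $\deg k+s\nu$. For $g=S_j$ or $\chi^{\omega_i}$ define
\[
g(\delta_k\otimes h)=\begin{cases}\delta_{k+\epsilon_g}\otimes h&\text{if }k_g<s-1,\\ \delta_{k-(s-1)\epsilon_g}\otimes gh&\text{if }k_g=s-1.\end{cases}
\]
For $g=\zeta_j$ use the same formula, with $p_jh$ in place of $h$ on the right, when $k_{S_j}=0$, and put $g(\delta_k\otimes h)=0$ otherwise. The relations of $\clc^m$ are satisfied. So $F\mapsto1\otimes F$ defines an endomorphism $\Phi_s$ of $K^1(\clc^m\rtimes T')$. We record four properties.
\begin{enumerate}
\item[(T1)] $\Phi_s\Phi_2H=\Phi_{2s}H$, by $(k,k')\mapsto k+sk'$.
\item[(T2)] $(\Phi_sH)_0$ is a sum of $s^{N+r}$ spaces $H_\nu$ with $|\nu|\le C$, since $\deg$ is onto.
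\item[(T3)] $\Phi_sH^{J,\mathsf t}$ is a finite sum of representations $H^{J,\mathsf t'}$, and its number operator is $sL+\sum_{j\in J}k_{S_j}$. Indeed, the $S_j$ with $j\in J$ are pure isometries, and the other $\zeta_j$ vanish. The range of $\prod_{j\in J}p_j$ is finite dimensional in degree zero. Now use (\ref{basis}) and diagonalize the remaining $r$ commuting unitaries.
\item[(T4)] $\Fr^*\Phi_2H$ is a sum of $2^{N+r}$ copies of $H$ with shifted gradings, since $\Fr(g)$ acts on $\Phi_2H$ as $1\otimes g$.
\end{enumerate}

\begin{ppsn}\label{eigen}
Let $d=d_i$ and $M=2^{N+r-d}$. There is $\xi\in K^1(\clc^{d-1}\rtimes T')$ such that $\Phi_2\xi=M\xi$ and $y_i:=\mu^*\xi$ is a positive multiple of $e_i$ plus terms of smaller weight.
\end{ppsn}
\prf Identify the rational $K$-homology with $H_*(X^{d-1})$. By (T4) and lemma~\ref{field}, $\phi_*\Phi_2$ is the cap product with a sum of $2^{N+r}$ classes $\exp(c)$. Here $c$ is the Chern class of a line bundle associated with a character of $T'$. As $\phi^*c=2c$, the cap product with $c$ lowers weights by one. So $\Phi_2$ is triangular for the weight decomposition, with diagonal entry $2^{N+r-w}$ in weight $w$. Adding odd classes of smaller weight to the class of lemma~\ref{weights}, we get an eigenvector with eigenvalue $M$. A suitable multiple of it is integral and satisfies the equation without torsion error.\qed

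The classes $y_i$ are odd, so they anticommute. Their products $y_I$ form a basis which is triangular with respect to the $e_I$ and the weights. Hence
\begin{equation}\label{equiv}
C^{-1}\|x\|_t\le\sum_I|x'_I|t^{d_I}\le C\|x\|_t\qquad\text{for }x=\sum x_I'y_I,\ t\ge1.
\end{equation}

Next we transfer operators in a way that shrinks commutators. For $\theta\in[0,1]^{2N+r}$ let $\Psi_\theta$ be the composite of the following commuting unital completely positive maps on operators of degree zero. For each $g=\chi^{\omega_i}$ take $W\mapsto(1-\theta_g)W+\theta_g\,g^*Wg$. For each $j$, dropping the index, take
\[
W\mapsto(1-\theta_S)\big((1-p)W(1-p)+(1-\theta_\zeta)\,pWp+\theta_\zeta\,\zeta^*W\zeta\big)+\theta_S\,S^*WS.
\]
Define $W^{(s)}=\bigoplus_{k\in B_s}\Psi_{k/s}(W)$ on $\Phi_sH$. Note that $\Psi_\theta(W)=\sum_vt_vv^*Wv$, where $v$ runs over a fixed finite set of polynomials in the generators and their adjoints, $0\le t_v\le1$ and $\sum t_vv^*v=1$. Therefore
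\begin{equation}\label{close}
\Psi_\theta(W)-W=\sum_vt_vv^*[W,v].
\end{equation}

\begin{lmma}\label{gain}
For every bounded $W$ of degree zero and $a\in\cla_f$, we have $\|[W^{(s)},a]\|\le C_a\|W\|/s$.
\end{lmma}
\prf The map $\Psi_\theta$ is contractive and affine in each coordinate. So changing one coordinate by $1/s$ changes $\Psi_\theta(W)$ by at most $2\|W\|/s$. If $\theta_{S_j}=0$, then $\Psi_\theta(W)$ commutes with $p_j$. If $\theta_g=0$, and also $\theta_{S_j}=0$ in the case $g=\zeta_j$, then
\[
\Psi_\theta(W)\,g=g\,\Psi_{\theta+\epsilon_g}(W).
\]
These facts bound each block of $[W^{(s)},g]$ by $2\|W\|/s$. There is at most one nonzero block in each row and column. Apply the same to $W^*$ and use (\ref{lip}).\qed

\begin{thm}\label{scale}
Let $x$ be an even or odd rational class and $t\ge1$. There are an integer $k\ge1$ and a normalized ordinary spectral triple of class $kx$ with $n_D(t)\le C\|kx\|_t$.
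\end{thm}
\prf By (\ref{prod}) and (\ref{equiv}) it suffices to treat $x=y_i$; the class $y_\emptyset$ is given by the counit. Represent $\xi$ by a self-adjoint contraction $F$ of degree zero. Let $s=2^j$, and let $F'$ be the restriction of $F^{(s)}$ to degree zero. By (\ref{close}), $F'$ is a compact perturbation of $1\otimes F$, so its class is $M^jy_i$. By (T2) it has $s^{N+r}$ blocks. They lie in a fixed compact family of self-adjoint operators with essential spectrum in $\{\pm1\}$. So $F'$ has at most $Cs^{N+r}=CM^js^d$ eigenvalues in $(-\frac12,\frac12)$.

Apply the construction of \cite{BJ}. Choose an increasing finite rank quasicentral approximate unit $Q_n$ so rapidly that $\cln=s+\sum(1-Q_n)$ satisfies $\|[\cln,F']\|\le1$, $\|[\cln,U^{\omega_l}]\|\le1$, and
\[
\|\cln[F',U^{\omega_l}]\|+\|[F',U^{\omega_l}]\cln\|\le 2s\|[F',U^{\omega_l}]\|+1.
\]
Then $D=\frac12(F'\cln+\cln F')$ is a triple in the class of $F'$, and $\|[D,U^{\omega_l}]\|\le C$ by lemma~\ref{gain}. Also $\|Dh\|\ge s\|F'h\|-\|h\|$, so $n_D(s/4-1)\le CM^js^d$. Take $s$ of the order of a large constant times $t$, and rescale $D$.\qed

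\section{Spectral triples of least dimension}

Fix $i$, and keep $d$, $M$ and $\xi$ from proposition~\ref{eigen}. All graded representations in this section are representations of $\clc^{d-1}$.

For unitaries $W,V$ put
\[
B(W,V)=\begin{pmatrix}\operatorname{Im}W&V-1+\operatorname{Re}W\\V^*-1+\operatorname{Re}W&-\operatorname{Im}W\end{pmatrix}.
\]
If they commute, $B(W,V)^2=1+2(1-\operatorname{Re}W)(1-\operatorname{Re}V)$. So $B(W,V)^2\ge\frac12$ when $\|[W,V]\|$ is small, and we write $E(W,V)$ for the positive spectral projection. For the coordinates of $\bbt^2$, $[E(z_1,z_2)]-[E(1,z_2)]=\pm[z_1][z_2]$ is the Bott class. When $W-1\in\clk_\tau$, let
\[
\Bott(W,V)=\tau_*\big([E(W,V)]-[E(1,V)]\big)\in\bbr.
\]
This number is constant along paths with small commutators. For an almost unitary $W$ we use its unitary part. Fix a finite set $\mathcal U$ of unitary matrices over $\cla$ that generate $K_1(\cla)$. All signs $\pm$ below are independent of $U\in\mathcal U$.

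An \emph{$\varepsilon$-unitary} on a finite elementary representation $H$ is a contraction $W$ of degree zero with two properties. First, $W-1$ is supported in finitely many degrees and in a bounded part of the spectrum of $L$. Second, $W^*W-1$, $WW^*-1$, $[W,g]$ and $[W,g^*]$ have norm at most $\varepsilon$ on $H_\nu$, for all generators $g$ and all $|\nu|\le1/\varepsilon$.

\begin{lmma}\label{seed}
For every small $\varepsilon$ there are finite elementary representations $H$ and $H'=H^{\oplus M}\oplus\Phi_2H\oplus H''$, an $\varepsilon$-unitary $W$ on $H$, and a piecewise linear path $W_v$ of $\varepsilon$-unitaries on $H'$ from $W^{\oplus M}\oplus1\oplus1$ to $1\oplus(1\otimes W)\oplus1$, such that
\[
\Bott(W|_{H_0},U)=\pm\langle y_i,[U]\rangle,\qquad U\in\mathcal U.
\]
\end{lmma}
\prf Start with a faithful elementary $H$ of infinite multiplicity. By Paschke duality \cite[chapters 5 and 8]{HR}, $K^1(\clc^{d-1}\rtimes T')$ is the $K_0$-group of the algebra of degree zero operators on $H$ that commute with $\clc$, everything being taken modulo operators compact in each degree. Let $P=P^*$ lift a projection representing $\xi$.

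Since $\Phi_2\xi=M\xi$, there are an elementary $H''$ and a projection $R$ on it commuting with $\clc$ such that $P^{\oplus M}\oplus0\oplus R$ and $0\oplus(1\otimes P)\oplus R$ are joined on $H'$ by a norm continuous path $P_v$ of self-adjoint lifts of projections. Take quasicentral approximate units $Q$ on $H$ and $Q''$ on $H''$, of degree zero, with $Q''$ commuting with $R$. Then $Q'=Q^{\oplus M}\oplus(1\otimes Q)\oplus Q''$ is one on $H'$. Put
\[
W=e^{2\pi i(1-Q)P(1-Q)},\qquad W_v=e^{2\pi i(1-Q')P_v(1-Q')}.
\]
These unitaries differ from 1 by operators compact in each degree. Their commutators with the generators tend to zero in each degree along the approximate units, uniformly in $v$. The end points have the required form, except for the summand $e^{2\pi i(1-Q'')^2R}$. Join this to 1 by replacing $Q''$ with $vQ''$, $0\le v\le1$.

The formula for $\Bott(W|_{H_0},U)$, with $Q$ far enough out, is the description of the index map of a Toeplitz extension by its asymptotic morphism \cite{CH}.

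Finally compress $W-1$ and the $W_v-1$ to finitely many summands, finitely many degrees and bounded $L$. The error can be made arbitrarily small in any prescribed finite set of degrees. Approximate the path by a piecewise linear one, correct its end points linearly, and discard the unused summands.\qed

\begin{lmma}\label{path}
There is a semifinite $(\clm,\tau)$ with a representation of $\cla$, projections $f_0,f_1,\ldots$ with sum $1$, an affiliated operator $L\ge0$, and a Lipschitz path of unitaries $W(u)$, $u\in\bbr$, equal to $1$ for $u\le0$, such that:
\begin{enumerate}
\item[(a)] the $f_j$ commute with $\cla$ and $L$, and each $a\in\cla_f$ is a finite sum of operators that shift $L$ by constants;
\item[(b)] $\tau(f_j1_{[0,t]}(L))\le C2^jt^{d-1}$ for $t\ge2^j$;
\item[(c)] $W(u)-1$ is supported under $\sum_{|j-u|\le2}f_j$ and in $L\le C2^u$;
\item[(d)] $\|[W(u),a]\|\le C_a2^{-u}$ for $a\in\cla_f$;
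\item[(e)] $\Bott(W(u),U)=\pm\langle y_i,[U]\rangle$ for $u\ge1$ and $U\in\mathcal U$.
\end{enumerate}
\end{lmma}
\prf Take the data of lemma~\ref{seed} and put $K_j=(\Phi_{2^j}H')_0$. In a II$_1$ factor $\mathcal R$ choose projections $h_j$ of trace $M^{-j-1}$. Let $f_j=1_{K_j}\otimes h_j$, and let $\clm$ be the corner of $B(\bigoplus K_j)\bar\otimes\mathcal R$ cut out by $\sum f_j$. Then (a) follows from lemma~\ref{deg}. By (T2) and (T3), the trace in (b) is at most
\[
CM^{-j}2^{j(N+r)}(t/2^j)^{d-1}=C2^jt^{d-1}.
\]

Let $s=2^j$. On the interval $[j+1,j+2]$ run through the following three paths. In each, the operators are restricted to degree zero and extended by the identity.
\begin{enumerate}
\item The path $W_v^{(s)}\otimes h_j$. It starts at $(W^{(s)})^{\oplus M}\otimes h_j$ and ends at $(1\otimes W)^{(s)}\otimes h_j$, which acts on $(\Phi_{2s}H)_0$ by (T1).
\item The segment from there to $W^{(2s)}\otimes h_j$.
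\item The projection $h_j$ is a sum of $M$ projections equivalent to $h_{j+1}$. So a partial isometry $Y\in\clm$, commuting with $\cla$ and $L$, carries $(\Phi_{2s}H)_0\otimes h_j$ onto $(\Phi_{2s}H)_0^{\oplus M}\otimes h_{j+1}$. Conjugate by $e^{v(Y-Y^*)}$, $0\le v\le\pi/2$. The end point $(W^{(2s)})^{\oplus M}\otimes h_{j+1}$ is the start of the next interval.
\end{enumerate}
The Lipschitz constants are independent of $j$. Property (c) follows from (T3) and the formula for $\Psi_\theta$, and (d) follows from lemma~\ref{gain}.

By (\ref{close}) and (T2), the operators in steps 1 and 2 are within $C\varepsilon$ of $1\otimes W_v$ or $1\otimes W$ on the degree zero part, with $C$ independent of $s$ and $\varepsilon$. In particular they are almost unitary. A generator acts on $\Phi_sH'$ by a matrix with at most one nonzero entry in each row and column, and that entry is $1$, some $p_l$, or the generator itself. Approximating $U\in\mathcal U$ by polynomials in the generators and their adjoints, we see that the commutators of the whole path with $U$ tend to zero as $\varepsilon\to0$, uniformly in $u\ge1$.

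Fix a small $\varepsilon$ and replace the path by its unitary part. This preserves (c), (d) and the Lipschitz bound. The Bott number is constant for $u\ge1$, and at $u=1$ it is $M\cdot M^{-1}\Bott(W|_{H_0},U)$. This is (e). On $[0,1]$, join 1 to $W(1)$ inside the finite dimensional support of $W(1)-1$.\qed

\begin{ppsn}\label{gen}
There is an odd spectral triple of class $y_i$ with $n_D(t)\le Ct^d$ for $t\ge1$.
\end{ppsn}
\prf Work in $B(\ell^2(\bbz))\bar\otimes\clm$. Let $V$ be the bilateral shift, and let $\mathbf W=\bigoplus_nW(u_n)$ with $u_n=\kappa n$ and $\kappa>0$ small. Then $F=B(\mathbf W,V)$ is invertible, and it commutes with $\cla$ modulo $\clk(\ell^2(\bbz))\otimes\clk_\tau$ by (c) and (d).

\emph{The class of $F$.} Deform $u_n$, for $n\ge0$, linearly to $\kappa\sqrt n$. The operators $F$ remain uniformly invertible and vary strictly continuously, while their commutators with $\cla$ vary continuously in norm. This is a homotopy of Kasparov modules. After it, $\mathbf W$, $V$ and $U\in\mathcal U$ commute modulo the ideal.

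The index of $U$ compressed by $E(1,V)$ and the index of $V$ compressed by $E(1,U)$ vanish, because $U$ and $V$ commute exactly. So the index of $U$ compressed by $E(\mathbf W,V)$ is, up to sign, the trace of the boundary of $[\mathbf W][V][U]$. By graded commutativity in $K^*(\bbt^3)$, it is also, up to sign, the index of $V$ compressed by a lift of $E(\mathbf W,U)$. As the lift take $\bigoplus E_n$, where $E_n=E(W(u_n),U)$ if $u_n\ge1$ and $E_n=E(1,U)$ otherwise. The compressed shift is the direct sum of the maps $E_{n+1}E_n$. These are invertible between the ranges except at the junction, where the index is $\pm\Bott(W(u_{n+1}),U)$. By (e), $F$ has class $\pm y_i$.

\emph{Removing a degenerate part.} Return to $u_n=\kappa n$. The involution $B(1,V)$ commutes with $\cla$, and exchanges the first component at site $n$ with the second component at site $n-1$. Keep the range of $f_j$ in this pair of components only when $|j-\kappa n|\le3$. By (c), the resulting projection $f$ supports $F-B(1,V)$. It commutes with $F$ and $\cla$, and the complement is degenerate. From now on we restrict to $f$.

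\emph{The operator $D$.} At site $n$ put $\cln=\max(C_02^{\kappa|n|},L)$, where $C_0\ge1$ is a constant for which (c) holds. Each $f_j$ occurs at a bounded number of sites, so (b) gives
\[
\tau(1_{[0,t]}(\cln))\le C\sum_{2^j\le Ct}2^jt^{d-1}\le Ct^d .
\]
For $a\in\cla_f$, the operator $[\cln,a]$ is bounded by (a). The operators $[F,a]\cln$ and $\cln[F,a]$ are bounded by (a), (c) and (d). Moreover $\cln$ commutes with $\mathbf W$, so $\cln^{\pm1}F\cln^{\mp1}=F+O(\kappa)$.

Write $F_1=\operatorname{sign}F$ as a contour integral of resolvents. For small $\kappa$ we get $\cln^{\pm1}F_1\cln^{\mp1}=F_1+O(\kappa)$, and the boundedness of $[F_1,a]\cln$ and $\cln[F_1,a]$. Thus
\[
\cln'=\tfrac12(\cln+F_1\cln F_1)=(1+O(\kappa))\cln
\]
is self-adjoint on the domain of $\cln$. It commutes with $F_1$, and $\cln'\ge\cln/2$. Put
\[
D=F_1\cln'=\tfrac12(F_1\cln+\cln F_1).
\]
Then $[D,a]$ is bounded, $\operatorname{sign}D=F_1$, and $n_D(t)\le\tau(1_{[0,2t]}(\cln))$. Change the sign of $D$ if necessary.\qed

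\begin{thm}\label{upper}
Every even or odd $x\in\operatorname{Hom}(K_*(\cla),\bbr)$ is the class of a normalized semifinite spectral triple with $n_D(t)\le C\|x\|_t$ for all $t\ge1$.
\end{thm}
\prf By proposition~\ref{gen} and (\ref{prod}), $y_I$ has a normalized triple with $n_D(t)\le Ct^{d_I}$. Take linear combinations and use (\ref{equiv}).\qed

\section{The lower bound}

\begin{lmma}\label{vw}
Let $y\in M_l(\cla)$ be a unitary in the odd case, or a projection in the even case. Suppose it preserves the domain of $D$ and $\|[D,y]\|\le R$, with $R>0$. Then $|\langle[D],[y]\rangle|\le l\,n_D(2R)$.
\end{lmma}
\prf Let $F=D(D^2+4R^2)^{-1/2}$. The derivative of the function defining $F$ has a positive Fourier transform, so $\|[F,y]\|\le\|[D,y]\|/2R\le\frac12$. Let $h$ be a unit vector orthogonal to the spectral subspace of $D$ for $[-2R,2R]$.

In the odd case let $P=1_{[0,\infty)}(D)$. If $Ph=h$ and $Pyh=0$, then $\langle Fh,h\rangle\ge2^{-1/2}$ and $\langle Fyh,yh\rangle\le0$, which contradicts the bound. In the even case, if $yh=h$ and $yFh=0$, then $2^{-1/2}\le\|Fh\|=\|[F,y]h\|$, again a contradiction. So the kernel of the operator defining the index is subequivalent to the spectral subspace, which has trace $l\,n_D(2R)$. The same holds for the cokernel.\qed

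By (\ref{extremal}), $\bp=p_1\cdots p_N$ is the spectral projection of $c_\rho^*c_\rho$ at the isolated point 1. So $\bp\in\cla$. By (\ref{basis}), the degree zero part of $\bp\clc\bp$ is a copy of $C(T)$, generated by the unitaries $z_i=c_{\omega_i}\bp$. Hence $\bp\cla\bp=C(T)$. For a normalized triple, smooth functional calculus gives $\|[D,\bp]\|\le C$ and $\|[D,z_i]\|\le C$. Let $\mathfrak b\in K_r(\cla)$ be the image of the Bott class $[z_1]\cdots[z_r]$ of this torus.

\begin{lmma}\label{copies}
For each $n\ge1$ there are $k\ge n^N/C$ and a row $v\in M_{1,k}(\cla)$ such that $v^*v=1_k\otimes\bp$ and $\|[D,v]\|\le Cn$ for every normalized triple.
\end{lmma}
\prf Let $u_1=c_\rho,u_2,\ldots,u_l$ be the column of $U^\rho$ belonging to the highest weight vector, in an orthonormal weight basis. Then $\Theta(b)=\sum u_j^*bu_j$ is unital and completely positive. Work in the representation $\pi_{\{1,\ldots,N\},1}$, where $\bp$ has rank one, and put $\Lambda=\sum\operatorname{ht}(\gamma_j')L_j$. By lemma~\ref{deg}, $u_1$ commutes with $\Lambda$ and every other $u_j$ lowers it by a positive integer. On finitely supported vectors, therefore,
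\[
\Theta(\Lambda)\le\Lambda-(1-u_1^*u_1)\le\Lambda-(1-q^2)(1-\bp).
\]
Iterating, $(1-q^2)\sum_{j<n}\Theta^j(1-\bp)\le\Lambda$. Since $\Theta(\bp)\ge u_1^*\bp u_1=\bp$, the terms decrease, and
\[
\Theta^n(\bp)\ge1-\frac{\Lambda}{(1-q^2)n}.
\]
So $\Theta^n(\bp)$ has at least $n^N/C$ eigenvalues that are at least $\frac12$.

Let $Y$ be the column with entries $\bp u_{j_1}\cdots u_{j_n}$. It is $\bp$ times a product of $n$ amplified columns of $U^\rho$, so $\|[D,Y]\|\le Cn$. We have $Y^*Y=\Theta^n(\bp)$. The entries of $YY^*$ lie in $\bp\cla\bp$ and have trivial $\widehat T$-degree, so $YY^*=A\otimes\bp$ with $A$ a scalar matrix. This matrix has the same nonzero eigenvalues as $\Theta^n(\bp)$ in the above representation. Choose a scalar matrix $Q$ with $k\ge n^N/C$ columns, $\|Q\|\le\sqrt2$ and $Q^*AQ=1_k$, and put $v=Y^*Q$.\qed

\begin{ppsn}\label{top}
The class $\mathfrak b$ is not torsion. For every normalized triple,
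\[
|\langle[D],\mathfrak b\rangle|\,t^{N+r}\le Cn_D(t),\qquad t\ge C.
\]
\end{ppsn}
\prf In $\clc\rtimes T'$, the class $\mathfrak b$ comes from the smallest ideal in the composition series of lemma~\ref{field}. That lemma takes it to the Bott class of the open stratum $\mathbb D^N\times T$. Its Chern character is, up to sign, the fundamental cohomology class of $X$, which is nonzero.

The homomorphism $\psi_n:f\mapsto v(1_k\otimes f(z_1^n,\ldots,z_r^n))v^*$ from $C(T)$ to $\cla$ sends the Bott class to $kn^r\mathfrak b$. For smooth $f$, Fourier expansion gives $\|[D,\psi_n(f)]\|\le C_fn$. Represent the Bott class by a fixed smooth unitary, or by the difference of two fixed smooth projections. The size of these matrices does not depend on $n$. So lemma~\ref{vw} gives $kn^r|\langle[D],\mathfrak b\rangle|\le Cn_D(Cn)$.\qed

\begin{thm}\label{lower}
Every normalized spectral triple on $G_q$, ordinary or semifinite, satisfies
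\[
n_D(t)\ge C^{-1}\|[D]\|_t\qquad\text{for all }t\ge C.
\]
\end{thm}
\prf If $I$ is a proper subset of $\{1,\ldots,r\}$, then $d_I<N+r$. So $\langle y_I,\mathfrak b\rangle=0$ by theorem~\ref{upper} and proposition~\ref{top}. As $\mathfrak b$ is not torsion, $\langle y_1\cdots y_r,\mathfrak b\rangle\ne0$.

Write $[D]=\sum x_I'y_I$ and fix $I$. Let $D'$ be the triple of theorem~\ref{upper} for $y_{I^c}$. Then
\[
\langle[D\times D'],\mathfrak b\rangle=\pm x_I'\langle y_1\cdots y_r,\mathfrak b\rangle.
\]
By (\ref{prod}) and proposition~\ref{top}, applied to $\frac12(D\times D')$,
\[
|x_I'|\,t^{N+r}\le Cn_D(t)\,n_{D'}(t)\le Cn_D(t)\,t^{N+r-d_I},\qquad t\ge C.
\]
Sum over $I$ and use (\ref{equiv}).\qed

\begin{crlre}
Let $x\ne0$ be an even or odd real class and $s>0$. There is a semifinite spectral triple of class $x$ with $\tau((1+D^2)^{-s/2})<\infty$ if and only if $s>w(x)$.
\end{crlre}
\prf Finiteness of this trace implies $n_D(t)=o(t^s)$. It follows from $n_D(t)=O(t^w)$ whenever $w<s$. Apply theorems~\ref{upper} and~\ref{lower}.\qed

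\begin{rmrk}\rm
For $G=SU(2)$, no triple with a nonzero class in $K^1$ has dimension below 2, in any representation. So for such classes, dropping the equivariance in \cite{CP1} gains nothing.
\end{rmrk}

\section{Computations for the quantum $SU(3)$ and $SU(4)$}

In these cases ordinary triples of least dimension can be written down directly. Let $\pi_i$ be $\sigma_i$ followed by the representation $z=1$ of $\mathcal S$ on $\ell^2(\bbn)$. For weight vectors $\eta,\xi$, let $l,k$ be the values of their weights on $\gamma_i^\vee$.

\begin{lmma}\label{cone}
Let $(H,\pi,D)$ be an ordinary odd triple with $n_D(t)=O(t^d)$. Let $h$ be self-adjoint with integer spectrum, commuting with $D$, such that $|h|\le C(1+|D|)$ and $[h,\pi(c_{\eta,\xi})]=(l-k)\pi(c_{\eta,\xi})$. On $\ell^2(\bbn)\otimes H$ put $\pi^+=(\pi_i\otimes\pi)\Delta$, $\pi^-=(\pi_i\otimes\pi)\Delta^{op}$ and
\[
Z(\delta_n\otimes v)=\max(0,\min(n,n+j))\,\delta_{n+j}\otimes v\qquad\text{when }hv=jv.
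\]
Then $\pi^+\oplus\pi^-$ and $D'=\begin{pmatrix}1\otimes D&Z^*\\Z&-1\otimes D\end{pmatrix}$ form an odd triple with $n_{D'}(t)=O(t^{d+1})$.
\end{lmma}
\prf Write $S^{-1}$ for $S^*$, and let $a=c_{\eta,\xi}$. Then $\pi^+(a)=S^{-l}\otimes\pi(a)$ and $\pi^-(a)=S^{-k}\otimes\pi(a)$, up to finite sums of terms whose first factor is a weighted shift with weights $O(q^n)$. Since $|Z|,|Z^*|\le L$, these terms have bounded products with $Z$. For the main terms, $Z\pi^+(a)$ and $\pi^-(a)Z$ both send $\delta_n\otimes v$ to a multiple of $\delta_{n+j-k}\otimes\pi(a)v$. The two coefficients differ by at most $\max(|l|,|k|)$. So the commutators with $D'$ are bounded.

The operator $D'$ is a direct sum of finite matrices, and $D'^2=(D^2+Z^*Z)\oplus(D^2+ZZ^*)$. As $|Z|,|Z^*|\ge L-|h|$, we get $n_{D'}(t)\le Ct\,n_D(Ct)$ for $t\ge1$.\qed

\begin{thm}
For $n\le4$, every class $x\ne0$ in $K^0$ or $K^1$ of $C(SU_q(n))$ is represented by an ordinary spectral triple with $C_x^{-1}t^{w(x)}\le n_D(t)\le C_xt^{w(x)}$ for large $t$.
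\end{thm}
\prf Let $c$ be the lower left entry of the fundamental unitary of $SU_q(n)$. It is normal by (\ref{extremal}), so $v_n=1+(c-1)1_{\{1\}}(c^*c)$ is a unitary. We first construct a class $x_n$ with $\langle x_n,[v_n]\rangle=\pm1$ and a triple for it with $n_D(t)=O(t^n)$.

For $n=2$ take the triple of \cite{CP1}. It acts on $\ell^2(\bbn\times\bbz)$, with $D$ diagonal and equal to $m+j$ at $(m,j)$ for $j\ge0$, and to $-m+j$ for $j<0$. For $n=3,4$ pull this triple back by $\sigma_2$. The hypothesis of lemma~\ref{cone} holds for $i=1$ and $i=3$, with $h=j$. For $n=3$ apply the lemma with $i=1$. For $n=4$ apply it with $i=3$ and then with $i=1$. The second step is allowed, with $1\otimes h$ on both summands, because $\langle\gamma_3,\gamma_1^\vee\rangle=0$.

The element $c$ is nonzero in exactly one summand of the resulting representation, the one with factors in the order $n-1,\ldots,1$. There it is a tensor product of copies of $\beta$. So $v_n-1$ is supported on the subspace of this summand where the auxiliary number operators vanish. The operators $Z$ and $Z^*$ vanish there, so the subspace reduces the Dirac operator. On it we recover, up to signs, the triple and the unitary for $n=2$. The index is therefore $\pm1$.

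By theorem~\ref{lower}, $w(x_n)\le n$. A product of three generators has weight at least 9, so $x_n$ is primitive. By \cite{Ho}, $K_*(SU(n))$ is the exterior algebra on its lattice $\Pi_n$ of primitive elements, and $\Pi_{n-1}$ is a direct summand of $\Pi_n$ of corank one. The class $[v_n]$ vanishes on $\Pi_{n-1}$, because $c$ restricts to zero on $SU_q(n-1)$. Hence $\Pi_n=\Pi_{n-1}\oplus\bbz x_n$.

Thus the products of $x_2,\ldots,x_n$ form an integral basis which is triangular with respect to the $e_I$ and the weights. Now (\ref{prod}) gives the upper bound and theorem~\ref{lower} the lower one.\qed

For $SU_q(3)$, the four basic classes, of classical degrees $0,3,5,8$, therefore have least dimensions $0,2,3,5$.

\end{document}
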